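\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\ext}{\mathrm{ext}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\dprk}{dp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Solvable subgroups of dependent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every solvable subgroup of a group of finite dp-rank, normal or not, is contained in a definable solvable subgroup of an elementary extension. The same holds in pseudofinite dependent groups, and in every dependent group whose solvable subgroups, in all models, are virtually nilpotent-by-abelian. For these groups this proves the conjecture of Chernikov, Kaplan and Simon on solvable envelopes.
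\end{abstract}

\maketitle

\section{Introduction}

A solvable subgroup of an algebraic group has a solvable Zariski closure, and so it can be studied geometrically. The counterpart of the Zariski closure in model theory is a \emph{definable envelope}: a definable subgroup which contains a given subgroup and has the same algebraic nature. Abelian, nilpotent and solvable subgroups of stable groups have envelopes \cite{Po}. In simple theories they have envelopes up to finite index, by work of Milliet \cite{Mi}.

In dependent theories, Shelah \cite{Sh} found envelopes for abelian subgroups, using parameters from an elementary extension. De Aldama \cite{dAl} did so for nilpotent subgroups and for \emph{normal} solvable subgroups. Chernikov, Kaplan and Simon \cite[Section 5]{CKS} then conjectured that every nilpotent or solvable subgroup of an NTP$_2$ group has an envelope up to finite index. Hempel and Onshuus \cite{HO} proved this for nilpotent subgroups, and again for normal solvable ones.

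What remains of the conjecture is the case of a solvable subgroup $H$ which is not normal, and the difficulty is already present in dependent theories. To argue by induction, one needs an envelope of a term of the derived series which is normalized by $H$. If $H$ is normal, one intersects all the conjugates of an envelope. Otherwise one can only intersect its conjugates under $H$, and this need not give a definable group. Along these lines Milliet \cite{Mi2} obtained an \emph{externally} definable solvable envelope.

In this paper we remove the normality assumption for all groups of finite dp-rank. These include the groups interpretable in o-minimal structures and in algebraically closed, real closed or $p$-adically closed valued fields. The result is a case of a theorem on arbitrary dependent theories: envelopes exist whenever the solvable subgroups satisfy the conclusion of Mal'cev's theorem on linear groups. We also settle the case of pseudofinite dependent groups. The main tool is a factorization of uniformly definable subgroups into a part which is expanded and a part which is contracted by a given element. It is an analogue, valid in all dependent theories, of the tidy subgroups of Willis \cite{Wi}. The conjecture for arbitrary dependent or NTP$_2$ groups remains open.

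\section{Preliminaries}

All theories are dependent. ``Definable'' allows parameters and imaginary sorts, and subgroups are not assumed definable unless we say so. We write $g^h=h^{-1}gh$, $[g,h]=g^{-1}g^h$ and $A^B=\{a^b: a\in A,\ b\in B\}$. The centralizer of a set $A$ in the ambient group is $C(A)$, and $CC(A)=C(C(A))$. The terms of the upper central series of $A$ are denoted by $\zeta_i(A)$. A group \emph{acts nilpotently} on an abelian group if it acts trivially on the factors of a finite invariant series.

\begin{fact}[Shelah \cite{Sh}, de Aldama \cite{dAl}]\label{f:env}
An abelian (respectively nilpotent) subgroup of a definable group is contained in a definable abelian (respectively nilpotent) subgroup of some elementary extension.
\end{fact}

\begin{fact}[Baldwin and Saxl \cite{BS}]\label{f:BS}
For every uniformly definable family of subgroups there is an $n$ such that any finite intersection of its members is the intersection of at most $n$ of the members involved.
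\end{fact}

In particular, if the members have bounded finite index, then their intersection is definable and of finite index. It follows that the intersection $G^0$ of all definable subgroups of finite index of $G$ is type-definable over the parameters of $G$.

\begin{defn}
A family of subgroups of $G$ is \emph{closed} if it is uniformly definable and closed under conjugation and finite intersections.
\end{defn}

By Fact \ref{f:BS}, the finite intersections of conjugates of members of a uniformly definable family form a closed family.

For dp-rank we refer to \cite[Chapter 4]{Si}. We use that infinite sets have positive dp-rank, that it does not increase on passing to definable subsets or images, and that it is additive on products \cite{KOU}. The \emph{Shelah expansion} $M^{\ext}$ of a model $M$ has a predicate for each externally definable set.

\begin{fact}\label{f:ext}
\begin{enumerate}
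\item \textup{(Shelah \cite{Sh})} The theory of $M^{\ext}$ eliminates quantifiers and is dependent. Consequently, sets definable in $M$ have the same dp-rank in $M^{\ext}$.
\item \textup{(Chernikov, Pillay and Simon \cite{CPS})} An externally definable subgroup of finite index in a definable group is definable.
\end{enumerate}
\end{fact}

By Fact \ref{f:BS} and compactness, any intersection of uniformly definable subgroups is externally definable. An \emph{enlargement} of a structure is the result of finitely many elementary extensions and Shelah expansions. We enlarge freely when we prove purely algebraic statements about a fixed subgroup. The next lemma is essentially contained in \cite{Mi2}; the construction is the usual one with iterated centralizers.

\begin{lemma}\label{l:ext}
Let $A$ and $S$ be subgroups of a definable group $G$, with $S$ normalizing $A$.
\begin{enumerate}
\item If $A$ is nilpotent of class $c$, then in some enlargement there is a definable nilpotent group $E\geq A$ of class $c$, normalized by $S$, with $\zeta_i(A)\leq\zeta_i(E)$ for all $i$. If $A$ is generated by a definable set, no enlargement is needed.
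\item If $A$ is solvable, then in some enlargement there is a definable group $E\geq A$, normalized by $S$, which has a finite series of definable normal subgroups with abelian factors.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $C_0=1$ and $N_i=\bigcap_{l\leq i}N_G(C_l)$, and let $C_{i+1}/C_i$ be the centralizer of $AC_i/C_i$ in $N_i/C_i$. Inductively, $A$ and $S$ normalize $C_i$, and $\zeta_i(A)\leq C_i$. If $C_0,\dots,C_i$ are definable, then $C_{i+1}$ is an intersection of uniformly definable groups, hence definable in the Shelah expansion. If $A$ is generated by a definable set, then $C_{i+1}$ is outright definable. Let $E$ consist of the elements of $C_c$ which centralize $C_{i+1}/C_i$ for all $i<c$. Then $A\leq E$ and $E\cap C_i\leq\zeta_i(E)$.

(2) Apply (1) to the last nontrivial derived subgroup of $A$, which is normalized by $SA$. This gives an abelian group $E_1$. Continue by induction in $N_G(E_1)/E_1$.
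\end{proof}

The commutative case of the Nagata--Higman theorem for dependent rings \cite{dEDT} has the following version for modules.

\begin{lemma}\label{l:NH}
Let $\Sigma$ be a set of commuting, uniformly definable endomorphisms of a definable abelian group $V$, with $a^n=0$ for all $a\in\Sigma$. Then for some $m$ all products of $m$ elements of $\Sigma$ vanish.
\end{lemma}

\begin{proof}
Let $k$ be the Baldwin--Saxl bound for the groups $aV$, and take $a_0,\dots,a_{kn}\in\Sigma$. Choose disjoint sets of indices $J_1,\dots,J_n$ of size $k$ such that $\bigcap_{j\in J_i}a_jV$ is contained in $a_lV$ for all $l\notin J_1\cup\dots\cup J_{i}$. One index $l$ is left over. The product of the $a_j$ with $j\in J_i$ maps $V$ into $a_lV$. By commutativity, $a_0\cdots a_{kn}V\subseteq a_l^nV=0$.
\end{proof}

\begin{fact}[Hall \cite{Ha}]\label{f:Hall}
If $R$ is normal in $S$, and both $R$ and $S/R'$ are nilpotent, then $S$ is nilpotent, of class bounded in terms of the classes of $R$ and $S/R'$.
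\end{fact}

\begin{defn}
A definable group $G$ is a \emph{Mal'cev group} if, for every model $M$, every solvable subgroup of $G(M)$ has a subgroup of finite index whose derived subgroup is nilpotent.
\end{defn}

This property is preserved by enlargements. It passes from $G$ to $N_G(E)/E$ when $E$ is definable and solvable. Hence, if $K$ is a solvable normal subgroup of a subgroup $S$ of a Mal'cev group, Lemma \ref{l:ext} gives a solvable normal subgroup $\widehat K\geq K$ of $S$ such that $S/\widehat K$ is again a subgroup of a Mal'cev group. We refer to the passage from $S$ to $S/\widehat K$ as \emph{factoring out} $K$.

\section{Main result}

Our aim is the following theorem.

\begin{theorem}\label{t:main}
Let $G$ be a group definable in a dependent theory, let $H$ be a solvable subgroup of $G$, and let $\G$ be an $(|H|+\aleph_0)^+$-saturated extension of $G$.
\begin{enumerate}
\item If $G$ is pseudofinite, then $H$ is contained in a definable solvable subgroup of $\G$ of the same derived length.
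\item If $G$ is a Mal'cev group, then $H$ is contained in a definable solvable subgroup of $\G$ which is virtually nilpotent-by-abelian.
\item If $G$ has finite dp-rank, then the conclusion of \textup{(2)} holds.
\end{enumerate}
\end{theorem}

It suffices to find the envelope in some elementary extension, since parameters for it can then be found in $\G$ by saturation.

We first reduce the problem, in any dependent theory, to finding envelopes normalized by a single element $t$. In a pseudofinite group they are obtained by intersecting conjugates. In a Mal'cev group we go in the opposite direction, and let the conjugates by a definable abelian group containing $t$ \emph{generate} a subgroup. Most of the work goes into showing that this subgroup is nilpotent.

Everything rests on the following lemma. For a subgroup $D$ and a given element $t$, write $D_{[a,b]}=\bigcap_{a\leq i\leq b}D^{t^i}$.

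\begin{lemma}\label{l:key}
For every closed family $\LL$ there is a $k$ such that, for all $t\in G$ and $D\in\LL$,
\[D_{[0,k]}=D_{[-1,k]}\,D_{[0,k+1]}.\]
\end{lemma}

\begin{proof}
The products of two members of $\LL$ are uniformly definable. By dependence, there is a $k$ such that no $k+1$ of these products form an independent family of sets.

Let $w\in D_{[0,k]}$. For $0\leq i\leq k$ put
\[w_i=w^{t^i}\in D_{[i,i+k]},\qquad P_i=D_{[i-1,k]},\qquad Q_i=D_{[k,i+k+1]}.\]
Then $w_j\in P_i$ for $j<i$, and $w_j\in Q_i$ for $j>i$. For $I\subseteq\{0,\dots,k\}$ let $w_I$ be the product of the $w_j$ with $j\in I$, in increasing order. If $i\notin I$, then $w_I\in P_iQ_i$. If $i\in I$, then $w_I\in P_iQ_i$ if and only if $w_i\in P_iQ_i$. By the choice of $k$, we have $w_i\in P_iQ_i$ for some $i$.

Conjugating back, $w=w_-w_+$ with $w_-\in D_{[-1,k-i]}$ and $w_+\in D_{[k-i,k+1]}$. Now $w_+=w_-^{-1}w$ also lies in $D_{[0,k-i]}$, and $w_-=ww_+^{-1}$ also lies in $D_{[k-i,k]}$. So $w_-\in D_{[-1,k]}$ and $w_+\in D_{[0,k+1]}$.
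\end{proof}

With $\LL$ and $k$ fixed, we call the groups $D_{[0,k]}$ with $D\in\LL$ the \emph{$t$-thick} members of $\LL$. They are closed under finite intersections and under conjugation by $C(t)$. The lemma says that $U=(U\cap U^{t^{-1}})(U\cap U^t)$ whenever $U$ is $t$-thick. This factorization extends from $t$ to a definable monoid.

\begin{lemma}\label{l:monoid}
There is a definable commutative submonoid $P$ of $G$ containing $t$ such that, for every $t$-thick $U$ and every finite set $\Sigma$ with $1\in\Sigma\subseteq P$,
\[U=\Big(\bigcap_{\sigma\in\Sigma}U^{\sigma^{-1}}\Big)\Big(\bigcap_{\sigma\in\Sigma}U^{\sigma}\Big).\]
In particular, for all $m\geq 0$,
\begin{equation}\label{e:split}
U=U_{[-m,0]}U_{[0,m]}=U_{[0,m]}U_{[-m,0]}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q$ be the center of $C(t)$. For $\sigma\in Q$ put $\varphi_\sigma(U)=U\cap U^\sigma$. These operators commute, preserve inclusions, and map $t$-thick groups to $t$-thick groups. For compositions $\varphi,\psi$ of them, write $\varphi\perp\psi$ if $U=\varphi(U)\psi(U)$ for all $t$-thick $U$. This relation is symmetric, as one sees by taking inverses. If $\varphi\perp\psi_1$ and $\varphi\perp\psi_2$, then $\varphi\perp\psi_1\psi_2$, because
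\[U=\varphi(U)\,\psi_2(U)=\varphi(U)\,\varphi(\psi_2U)\,\psi_1\psi_2(U)=\varphi(U)\,\psi_1\psi_2(U).\]
As $\varphi_\sigma\varphi_\tau(U)\leq\varphi_{\sigma\tau}(U)$, the set $\{\tau\in Q:\varphi\perp\varphi_\tau\}$ is a definable monoid for each $\varphi$. Put
\[P^+=\{\tau\in Q:\varphi_{t^{-1}}\perp\varphi_\tau\},\qquad
P=\{\sigma\in P^+:\varphi_{\sigma^{-1}}\perp\varphi_\tau\text{ for all }\tau\in P^+\}.\]
Both are definable monoids. We have $t\in P^+$ by Lemma \ref{l:key}, and $t\in P$ by the definition of $P^+$. For $\Sigma$ as in the statement, the composition of the $\varphi_{\sigma^{-1}}$ and the composition of the $\varphi_\sigma$ are related by $\perp$. This gives the factorization.
\end{proof}

\subsection{Abelian quotients}

In this subsection $F$ is a normal subgroup of $H$ with $H/F$ abelian, $S$ is a definable subgroup of $G$ containing $F$, and $\LL$ is the closed family of finite intersections of conjugates of $S$.

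Fix $h_1,\dots,h_r\in H$, with $r\geq1$. For $\lambda\in\Z^r$ put $h_\lambda=h_1^{\lambda_1}\cdots h_r^{\lambda_r}$ and $S_\lambda=S^{h_\lambda}$. Then $F\leq S_\lambda$ and $S_\lambda^{h_\mu}=S_{\lambda+\mu}$. Say that a set $\Phi\subseteq\Z^r$ \emph{controls} $\lambda$ if $S_\lambda$ contains the intersection of finitely many $S_\mu$ with $\mu\in\Phi$. Control is transitive and invariant under translations.

The next lemma corresponds to Willis' theorem on commuting automorphisms \cite{Wi2}. Its proof adapts the geometric argument of Bieri and Strebel \cite{BiS}.

\begin{lemma}\label{l:flat}
There are $\tau\in\Z^r$ and a finite nonempty $\Phi\subseteq\Z^r$ such that $\Phi+\Z\tau$ controls every point of $\Z^r$.
\end{lemma}

\begin{proof}
Call a unit vector $\chi\in\mathbb R^r$ \emph{good} if $0$ is controlled by a finite subset of the half-space $\{\mu:\langle\chi,\mu\rangle>0\}$, and \emph{bad} otherwise. By Fact \ref{f:BS} there is an $n$ such that among any $n+1$ points one is controlled by the others. Let $\chi_0,\dots,\chi_n$ be distinct unit vectors. Choose $\lambda_i\in\Z^r$ within distance $\sqrt r$ of $-R\chi_i$, where $R$ is large. Then $\langle\chi_i,\lambda_j-\lambda_i\rangle>0$ for $j\neq i$. Some $\lambda_i$ is controlled by the other $\lambda_j$, so $\chi_i$ is good. Hence there are at most $n$ bad vectors.

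Choose a nonzero $\tau\in\Z^r$ which is orthogonal to no bad vector, and let $\pi$ be the orthogonal projection onto $\tau^\perp$. The unit sphere of $\tau^\perp$ is compact and consists of good vectors. So there are $\varepsilon>0$ and finite sets $\Phi_1,\dots,\Phi_l$, each controlling $0$, such that every $\chi$ in this sphere satisfies $\langle\chi,\mu\rangle\geq\varepsilon$ throughout some $\Phi_i$. Given $\lambda$ with $\pi\lambda\ne0$, apply this to $\chi=-\pi\lambda/|\pi\lambda|$. For $\mu\in\Phi_i$ we get
\[|\pi(\lambda+\mu)|^2\leq|\pi\lambda|^2-2\varepsilon|\pi\lambda|+|\mu|^2.\]
Thus there is a $\rho$ such that every $\lambda$ with $|\pi\lambda|>\rho$ is controlled by points which are strictly closer to the line $\mathbb R\tau$. Since $\pi(\Z^r)$ is discrete, the set $\{\lambda\in\Z^r:|\pi\lambda|\leq\rho\}$ controls every point. This set has the form $\Phi+\Z\tau$ with $\Phi$ finite.
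\end{proof}

\begin{prop}\label{p:reduce}
Let $\EE$ be a uniformly definable family of subgroups which is closed under conjugation. Suppose that, for every $t\in G$, each $t$-thick member of $\LL$ is contained in a member of $\EE$ normalized by $t$. Then in some elementary extension there is a definable group which contains $F$, is normalized by $H$, and is contained in a member of $\EE$.
\end{prop}

\begin{proof}
Take $h_1,\dots,h_r\in H$, and $\tau$ and $\Phi$ as in Lemma \ref{l:flat}. Put
\[H_0=F\langle h_1,\dots,h_r\rangle,\qquad t=h_\tau,\qquad D=\bigcap_{\mu\in\Phi}S_\mu,\qquad U=D_{[0,k]}.\]
Let $\EE_0$ be the set of members of $\EE$ which contain $U$ and are normalized by $t$. It is nonempty. We show that $E^h\in\EE_0$ whenever $E\in\EE_0$ and $h\in H_0$.

The group $E^h$ contains $U^h$, hence $F$. It is normalized by $t^h\in tF$, hence by $t$. As $U^h$ is a finite intersection of groups $S_\lambda$, it contains $U_{[-m,m]}$ for some $m$. So $E^h$ contains the conjugates $U_{[-2m,0]}$ and $U_{[0,2m]}$ of $U_{[-m,m]}$. By \eqref{e:split} it contains $U$, as required.

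Therefore $\bigcap\EE_0$ contains $F$ and is normalized by $H_0$. It is defined by an instance of a formula which does not depend on $h_1,\dots,h_r$. We conclude by compactness.
\end{proof}

\subsection{Pseudofinite groups}

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
We work in the pure language of groups and argue by induction on the derived length $n$ of $H$. Put $F=H'$, and let $S\geq F$ be a definable solvable group of derived length $n-1$. Define $\LL$ as above.

Let $U\in\LL$ be $t$-thick. A submonoid of a finite group is a subgroup, so the definable monoid $P$ of Lemma \ref{l:monoid} contains $t^{-1}$. Taking $\Sigma=\{t^{-1},1,t\}$, we see that $t$ normalizes $U$. Thus Proposition \ref{p:reduce} applies with $\EE=\LL$. It gives a definable group $E\geq F$ of derived length at most $n-1$ which is normalized by $H$. Now apply Fact \ref{f:env} to the abelian subgroup $HE/E$ of $N_G(E)/E$.
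\end{proof}

\subsection{Mal'cev groups}

Throughout this subsection $G$ is a Mal'cev group. Lemma \ref{l:monoid} leads to the following configuration, in which no definability is assumed.

\begin{defn}
A \emph{frame} $(s,X_0,Y_0)$ consists of an element and two subgroups of $G$ such that $X_0\leq X_0^s$, $Y_0^s\leq Y_0$, and $U_0=X_0Y_0$ is a nilpotent subgroup. We put
\[X_n=X_0^{s^n},\quad Y_n=Y_0^{s^n},\quad U_n=X_nY_n,\quad X=\bigcup_{n\in\Z}X_n,\quad Y=\bigcup_{n\in\Z}Y_n,\]
and we call $N=\langle X,Y\rangle$ the group \emph{generated} by the frame.
\end{defn}

So the $X_n$ increase and the $Y_n$ decrease with $n$. The groups $X$ and $Y$ are nilpotent, and $s$ normalizes $X$, $Y$ and $N$. The triple $(s^{-1},Y_0,X_0)$ is also a frame, and images of frames under homomorphisms are frames. Our goal is the following.

\begin{prop}\label{p:frame}
The group generated by a frame is nilpotent.
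\end{prop}

We begin by showing that solvability is enough.

\begin{lemma}\label{l:solnil}
If $N$ is solvable, then it is nilpotent.
\end{lemma}

\begin{proof}
The solvable group $N\langle s\rangle$ has a normal subgroup $S_1$ of finite index with $F=S_1'$ nilpotent. Modulo $S_1$, the $X_n$ form a chain of conjugate finite groups, so they coincide. Modulo $F$, the groups $X_n\cap S_1$ form a chain, and they are centralized by a positive power of $s$, so they coincide too. Hence $X_nF$ does not depend on $n$. The same holds for $Y_nF$.

Fix $m\geq0$, and let $n$ range over $[-m,m]$. The group $V=\bigcap_nU_n$ contains $X_{-m}$ and $Y_m$. So $U_n\leq VF$, and $U_n=V(U_n\cap F)$. Let $R\leq F$ be generated by the groups $U_n\cap F$. It is normalized by $V$, and the $U_n$ generate $VR$. If $c$ is the class of $U_0$, then $V$ acts nilpotently, in at most $c$ steps, on the image of each $U_n\cap F$ in $R/R'$. These images generate $R/R'$, so $VR/R'$ has class at most $2c$. By Fact \ref{f:Hall}, $VR$ is nilpotent of class bounded independently of $m$. Hence $N$ is nilpotent.
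\end{proof}

The next two lemmas use dependence in the manner of \cite{Sh,dAl}.

\begin{lemma}\label{l:comm}
Suppose that $a$ commutes with $X$ and with some $Y_m$, that $b$ commutes with $Y$ and with some $X_m$, and that $[a,b]=1$. Then $[a^w,b]=1$ for all $w\in N$.
\end{lemma}

\begin{proof}
We have $w\in\langle X_L,Y_{-L}\rangle$ for some $L$. If $\sigma$ is a high enough power of $s$, then $w^{\sigma^j}$ commutes with $a$ for $j>0$ and with $b$ for $j<0$. Let $a_i,b_i,w_i$ be the conjugates of $a,b,w$ by $\sigma^i$. For finite $I\subseteq\Z$ let $w_I$ be the product of the $w_j$ with $j\in I$, in decreasing order. Then $[a_i^{w_I},b_i]$ is trivial if $i\notin I$, and is conjugate to $[a^w,b]$ if $i\in I$. If $[a^w,b]\neq1$, the formula $[y^x,z]=1$ has the independence property.
\end{proof}

\begin{lemma}\label{l:special}
If $Y$ is abelian and $[X_0,Y_0]=1$, then $N$ is nilpotent.
\end{lemma}

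\begin{proof}
By Lemma \ref{l:solnil} it is enough to show that $N$ is solvable. We argue by induction on the class of $X$; if $X$ is trivial, then $N=Y$. Let $J_m^+$ and $J_m^-$ be the normal closures in $N$ of $\zeta_1(X)\cap X_m$ and of $Y_m$. They commute by Lemma \ref{l:comm}. Put $I=\bigcup_mJ_m^+\cap\bigcup_mJ_m^-$.

We check that $I$ is abelian. Any $u,v\in I$ lie in $J_L^+\cap J_{-L}^-$ for some $L>0$. Put $\sigma=s^{2L}$. Then $u^{\sigma^j}$ lies in $J_L^-$ for $j>0$ and in $J_{-L}^+$ for $j<0$. In both cases it commutes with $v$. If $[u,v]\neq1$, a finite product of distinct terms $u^{\sigma^j}$ would commute with $v^{\sigma^i}$ exactly when the $i$th term is absent. This contradicts dependence.

Since $[\zeta_1(X),Y]\leq I$, the metabelian group $I\zeta_1(X)$ is normal in $N\langle s\rangle$. Factoring it out lowers the class of $X$.
\end{proof}

In general, an element commuting with $U_0$ has to be split into elements of the two kinds occurring in Lemma \ref{l:comm}.

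\begin{lemma}\label{l:split}
Suppose that $G$ is $(|U_0|+\aleph_0)^+$-saturated. Let $E'$ be a definable subgroup normalized by $s$, let $c\in E'$ commute with $U_0$, and let $A_0$ be a finite set with $c\in\langle A_0\rangle$. Then there are $k\geq0$ and $c_+,c_-\in E'$ such that $c=c_+c_-$ and, with $A=\bigcup_{l=0}^kA_0^{s^{-l}}$:
\begin{itemize}
\item $c_+$ commutes with $X$ and $Y_0$, and lies in $CC(A^{s^i})$ for all $i\geq0$;
\item $c_-$ commutes with $Y$ and $X_0$, and lies in $CC(A^{s^i})$ for all $i\leq0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Fact \ref{f:BS}, some closed family contains $E'$ and all centralizers and double centralizers of finite sets. Let $k$ be its constant from Lemma \ref{l:key}, and take $t=s$. For a finite set $B\subseteq X_{-k}\cup Y_0$, put $D=E'\cap C(B)\cap CC(A)$. Then $c\in D_{[0,k]}$, so \eqref{e:split} gives $c\in D_{[0,m+k]}D_{[-m,k]}$ for all $m$. By saturation we can write $c=c_+c_-$ so that, for every $B$, we have $c_+\in D^{s^i}$ for all $i\geq0$ and $c_-\in D^{s^i}$ for all $i\leq k$. These elements are as required.
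\end{proof}

We need one more consequence of the Mal'cev property.

\begin{lemma}\label{l:subnormal}
In a solvable subgroup of $G$, the normal closure of a subnormal nilpotent subgroup is nilpotent.
\end{lemma}

\begin{proof}
By induction on the subnormal defect, it suffices to show that a solvable subgroup $S$ of $G$ is nilpotent if it is generated by normal subgroups $S_\alpha$ of class at most $c$.

Let $S^*$ be normal of finite index in $S$, with nilpotent derived subgroup. Multiply this derived subgroup by finitely many $S_\alpha$ whose images generate $S/S^*$. By Fitting's theorem we get a nilpotent normal subgroup $F$, and $S/F$ is abelian. By Lemma \ref{l:ext}, after an enlargement, $F$ lies in a definable nilpotent group $E$ normalized by $S$.

The group $S$ acts on $V=\zeta_{i+1}(E)/\zeta_i(E)$ through $S/F$. Let $V_1$ be the intersection of the kernels of the endomorphisms $(g-1)^{c+1}$ for $g\in\bigcup_\alpha S_\alpha$. It is $S$-invariant and definable in the Shelah expansion, and it contains the image of $F\cap\zeta_{i+1}(E)$. By Lemma \ref{l:NH}, $S$ acts nilpotently on $V_1$. As this holds for each $i$, the group $F$ lies in some $\zeta_m(S)$. So $S$ is nilpotent.
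\end{proof}

We now come to the main step.

\begin{lemma}\label{l:main}
Let $Z_0\leq Y_0$ commute with $X_0$ and $Y$, and suppose that $Z_0^s\leq Z_0$. Put $Z_n=Z_0^{s^n}$ and $Z=\bigcup_nZ_n$. Then $\langle Z^N\rangle$ is solvable.
\end{lemma}

\begin{proof}
The group $Z$ is central in $Y$. By Lemma \ref{l:special}, applied to $(s,X_0,Z_0)$, the group $\langle X,Z\rangle$ is nilpotent. We argue by induction on the least $j$ with $Z\leq\zeta_j(\langle X,Z\rangle)$, for all frames in all Mal'cev groups at once. The case $j=0$ is trivial, so let $j>0$.

Put $W=\langle Z^{X_0}\rangle$. As $U_0=Y_0X_0$, this group equals $\langle Z^{U_0}\rangle$, and it is normalized by $U_0$. We first show that the solvable group $WU_0$ is nilpotent. Its subgroup $WX_0$ is nilpotent and subnormal. By Lemma \ref{l:subnormal}, the normal closure $R=W\langle X_0^{U_0}\rangle$ is nilpotent. Now $WU_0=RY_0$, and $R/R'$ is generated by the images of $Z$ and of $\langle X_0^{U_0}\rangle$. The group $Y_0$ acts trivially on the first image and nilpotently on the second. So $WU_0/R'$ is nilpotent, and Fact \ref{f:Hall} applies.

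\begin{claim}
If $B\leq W\cap\zeta_{j-1}(\langle X,Z\rangle)$ commutes with $U_0$, then the normal closure of $B$ in $N\langle s\rangle$ is solvable.
\end{claim}

\begin{proof}[Proof of the claim]
After an enlargement, Lemma \ref{l:ext} gives a definable nilpotent group $E\geq\langle X,Z\rangle$, normalized by $s$, with $B\leq E':=\zeta_{j-1}(E)$. We may assume that $G$ is saturated enough for Lemma \ref{l:split}.

Let $Z_0'$ be the group of elements of $E'$ which commute with $X_0$ and $Y$ and lie in $CC(Z^{X_i})$ for all $i\in\Z$. Then $(Z_0')^s\leq Z_0'$; define $Z_n'$ and $Z'$ accordingly. An element of $Z_n'$ commutes with $Z^{X_n}$, hence with all of $Z'$. So $Z'$ is abelian, and $(s,X_0,Y_0Z_0')$ is a frame. Let $N^\sharp\geq N$ be the group it generates. Since $X\leq E$ and $Z'\leq\zeta_{j-1}(E)$, we have $Z'\leq\zeta_{j-1}(\langle X,Z'\rangle)$. By induction, the normal closure $K$ of $Z'$ in $N^\sharp$ is solvable. It is normalized by $s$.

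Let $J_m$ be the normal closure of $Z_m$ in $N^\sharp$. These groups decrease with $m$. The group
\[I=\bigcup_mC(J_m)\ \cap\ \bigcap_mCC(J_m)\]
is abelian and normalized by $N^\sharp\langle s\rangle$. Thus $IK$ is solvable and normalized by $N\langle s\rangle$, and it suffices to show that $B\leq IK$.

Let $c\in B$. Apply Lemma \ref{l:split} to the original frame, with a finite $A_0\subseteq Z^{X_0}$. Then $A\subseteq Z_{-L}^{X_0}$ for some $L$, so $A^{s^i}\subseteq Z_{i-L}^{X_i}$ for all $i$. Hence $c_-\in CC(Z^{X_i})$ for all $i\leq0$, and therefore for all $i$. So $c_-\in Z_0'\leq K$. In the same way $c_+\in CC(J_m)$ for all large $m$, and therefore for all $m$.

The group $Z_0'$ commutes with $A$, and $c_+\in CC(A)$. So $c_+$ commutes with $Y_0Z_0'$, as well as with $X$. Every element of $Z_0$ commutes with $X_0$, with $YZ'$ and with $c_+$. By Lemma \ref{l:comm}, applied to the new frame, $c_+$ commutes with $J_0$. Thus $c_+\in I$ and $c\in IK$.
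\end{proof}

Put $B_0=[Z,X_0]=[Z,U_0]$ and $B_{i+1}=[B_i,U_0]$. These groups are normalized by $U_0$ and lie in $W\cap\zeta_{j-1}(\langle X,Z\rangle)$. They are trivial for large $i$, since $WU_0$ is nilpotent. Suppose that the normal closure of $B_{i+1}$ in $N\langle s\rangle$ is solvable, and factor it out. The claim holds equally in the quotient, where it applies to the image of $B_i$. So the normal closure of $B_i$ is solvable. By descending induction, that of $B_0$ is solvable. Modulo this normal closure, $Z$ commutes with $X_0$, hence with $X$, and so it is central in $N$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:frame}]
By Lemma \ref{l:solnil} it suffices to show that $N$ is solvable. We argue by induction on the class of $U_0$, the case $U_0=1$ being trivial. We may assume that $G$ is saturated enough.

Let $Z_0^-$ be the group of elements which commute with $X_0$ and $Y$ and lie in $CC(\langle X_i,Y\rangle)$ for all $i$. As in the proof of the claim, $(Z_0^-)^s\leq Z_0^-$, the union $Z^-$ of the conjugates of $Z_0^-$ by powers of $s$ is abelian, and $(s,X_0,Y_0Z_0^-)$ is a frame. Let $N^\sharp$ be the group it generates. By Lemma \ref{l:main}, the normal closure $K$ of $Z^-$ in $N^\sharp$ is solvable.

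Let $c\in\zeta_1(U_0)$, and apply Lemma \ref{l:split} with $E'=G$ and $A_0=\{c\}$. Since $A^{s^i}\subseteq\langle X_i,Y\rangle$, we get $c_-\in Z_0^-$. So $c$ commutes with $X$ modulo $K$. Factor out $K$ from $N^\sharp\langle s\rangle$, and keep the notation for the image of the original frame. The image $B$ of $\zeta_1(U_0)$ now commutes with $X$ and $Y_0$.

For $i\geq0$ we have $B^{s^i}\leq\langle X,Y_0\rangle$. Hence the groups $B^{s^i}$, for $i\in\Z$, generate an abelian subgroup $Z^+$ of $N$, which commutes with $X$. Its subgroup $Z_0^+=\langle B^{s^i}:i\leq0\rangle$ commutes with $Y_0$. So Lemma \ref{l:main} applies to $Z_0^+$ and the frame $(s^{-1},Y_0,X_0Z_0^+)$, which generates $N$. It shows that the normal closure of $Z^+$ in $N$ is solvable. Factoring it out lowers the class of $U_0$.
\end{proof}

We can now produce the envelopes required by Proposition \ref{p:reduce}.

\begin{prop}\label{p:cyclic}
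Let $\LL$ be a closed family of nilpotent subgroups of $G$, and let $U\in\LL$ be $t$-thick. Then $U$ is contained in a definable nilpotent subgroup normalized by $t$.
\end{prop}

\begin{proof}
Let $P$ be given by Lemma \ref{l:monoid}. Let $M$ be an $\aleph_0$-saturated model containing all the parameters. In an $|M|^+$-saturated extension, put
\[X_0=\bigcap_{\sigma\in P(M)}U^\sigma,\qquad Y_0=\bigcap_{\sigma\in P(M)}U^{\sigma^{-1}}.\]
By Lemma \ref{l:monoid} and compactness, $U=X_0Y_0$. For $s\in P(M)$ we have $X_0\leq X_0^s$ and $Y_0^s\leq Y_0$, because $P$ is a commutative monoid. So $(s,X_0,Y_0)$ is a frame, and $\langle U^{s^{-1}},U^s\rangle$ is nilpotent by Proposition \ref{p:frame}. For each $c$, it is a first-order condition on $s$ that this group has class at most $c$. By saturation of $M$, one $c$ works for all $s\in P(M)$.

Consider the definable abelian group $Q=PP^{-1}$, which contains $t$. Given finitely many $\rho_i=\sigma_i\tau_i^{-1}$ with $\sigma_i,\tau_i\in P(M)$, let $s$ be the product of all the $\sigma_i$ and $\tau_i$. Then $s\rho_i$ and $s\rho_i^{-1}$ lie in $P(M)$, whence
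\[U^{\rho_i}=X_0^{\rho_i}Y_0^{\rho_i}\subseteq X_0^sY_0^{s^{-1}}\subseteq\langle U^{s^{-1}},U^s\rangle.\]
It follows that in $M$ the definable set $U^Q$ generates a nilpotent group of class at most $c$. This group is normalized by $t$. Lemma \ref{l:ext}(1) gives the required subgroup, with no enlargement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(2)]
Let $H_1$ be a normal subgroup of finite index in $H$ such that $F=H_1'$ is nilpotent. By Fact \ref{f:env}, in a saturated enough extension $F$ lies in a definable nilpotent group $S$. Let $\LL$ be the closed family of finite intersections of its conjugates.

The pairs $(t,U)$ with $U\in\LL$ $t$-thick form a definable set. By compactness, finitely many formulas and one bound on the class suffice for all the groups given by Proposition \ref{p:cyclic}. So these groups and their conjugates belong to a uniformly definable family $\EE$ of nilpotent subgroups, closed under conjugation. Proposition \ref{p:reduce} yields a definable nilpotent group $E\geq F$ normalized by $H_1$. Fact \ref{f:env}, applied in $N_G(E)/E$, then yields a definable nilpotent-by-abelian group $E_1\geq H_1$.

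Finally, $E_1$ has finitely many conjugates under $H$. Their intersection $E_2$ is definable, contains $H_1$, and is normalized by $H$. The solvable group $E_2H$ contains $E_2$ with finite index, so it is definable.
\end{proof}

\subsection{Groups of finite dp-rank}

To deduce part (3) of Theorem \ref{t:main} from part (2), we have to check that groups of finite dp-rank are Mal'cev groups. The corresponding statement is classical for groups of finite Morley rank \cite{Ne}, and dp-minimal groups are even virtually nilpotent \cite{Wa}. We give a full proof. It starts from the following variant of results of Hempel and Palac\'in \cite[Section 4]{HP}.

\begin{lemma}\label{l:field}
Let $K$ be an infinite definable field of finite dp-rank. Then every group $\Gamma$ of uniformly definable automorphisms of $K$ is finite.
\end{lemma}

\begin{proof}
An infinite definable subfield has index at most $\dprk(K)$. So a finitely generated subgroup of $\Gamma$ whose fixed field is infinite has order at most $\dprk(K)$. This settles characteristic $0$.

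In characteristic $p$, infinite dependent fields have no Artin--Schreier extensions \cite{KSW}. In particular $K$ has arbitrarily large finite subfields. The fixed fields of finitely generated subgroups of $\Gamma$ are uniformly definable, by Fact \ref{f:BS}. The finite ones among them have bounded size, for otherwise an elementary extension would contain an infinite definable field on which $x\mapsto x^p-x$ is not onto. The pointwise stabilizer of a finite subfield exceeding this bound has finite index in $\Gamma$. By the first paragraph it is finite.
\end{proof}

In the next proof, the treatment of prime ideals is modelled on \cite{dEH,Jo}, although our ring need not be definable.

\begin{lemma}\label{l:ring}
Let a definable group $G$ act definably on a definable abelian group $V$ of finite dp-rank $d$. Let $B$ be a definable abelian normal subgroup of $G$. Then there are $n$ and a definable subgroup $G_1$ of finite index such that $(b^g-b)^n=0$ on $V$ for all $b\in B$ and $g\in G_1$. Consequently, $[B,G_1]$ acts nilpotently on $V$.
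\end{lemma}

\begin{proof}
The last assertion follows from the first by Lemma \ref{l:NH}, as $[b,g]-1=b^{-1}(b^g-b)$.

Name the parameters. Let $M$ be a $|T|^+$-saturated model of the ambient theory $T$, and let $M^*\succ M$ be $|M|^+$-saturated. Let $R\subseteq R^*$ be the commutative rings of endomorphisms of $V$ generated by $B(M)$ and by $B(M^*)$. The group $G(M)$ acts on both by conjugation. Write $R_n$ for the definable set of endomorphisms which are sums of at most $n$ elements of $\pm B$. By compactness, it suffices to show that $b^g-b$ is nilpotent for all $b\in B(M)$ and $g\in G^0(M)$. So we must show that $b^g-b$ lies in every minimal prime of $R$.

\smallskip\noindent\emph{External definability.}
If a commutative ring acts faithfully on an abelian group, then each of its minimal primes $\qq$ has the following property:
\begin{itemize}
\item[$(*)$] for every finite $\Sigma\subseteq\qq$ and every $a\notin\qq$ there is a vector $v$ with $\Sigma v=0$ and $av\neq0$.
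\end{itemize}
Indeed, $\Sigma$ generates a nilpotent ideal in the localization at $\qq$. So the ring has an element $u$ which is nonzero in this localization and satisfies $\Sigma u=0$. Then $au\neq0$, and we take $v=uv_0$ with $auv_0\neq0$.

By compactness, a prime of $R$ or $R^*$ with property $(*)$ is the annihilator of a vector from an elementary extension. Its intersection with each $R_n$ is therefore externally definable.

Let $\mathcal P$ be the set of minimal primes of $R$ modulo which $B(M)$ is infinite. If $\pp\notin\mathcal P$ is a minimal prime, then $\{b\in B(M):b-1\in\pp\}$ is externally definable and has finite index in $B(M)$. It is definable by Fact \ref{f:ext}. The intersection $B_1$ of its conjugates under $G$ is definable and has finite index in $B$, and $G^0$ centralizes $B/B_1$. Hence $b^g-b\in\pp$ for $g\in G^0(M)$. It remains to treat the primes in $\mathcal P$.

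\smallskip\noindent\emph{Finitely many primes.}
Let $\mathcal Q$ be the set of primes $\qq$ of $R^*$ such that $\qq\cap R\in\mathcal P$, property $(*)$ holds in $V(M^*)$, and $\qq\supseteq\Ann_{R^*}(v)$ for some $v\in V(M^*)$. This set is invariant under $G(M)$ and closed under unions of chains.

Every $\pp\in\mathcal P$ lies under a member of $\mathcal Q$. To see this, write $\pp=\Ann_R(v)$ with $v\in V(M^*)$. Choose a prime $\qq$ which is minimal over $\Ann_{R^*}(v)$ and disjoint from $R\setminus\pp$. It has property $(*)$, because $R^*/\Ann_{R^*}(v)$ acts faithfully on $R^*v$. By Zorn's lemma, $\pp$ also lies under a maximal member of $\mathcal Q$.

Let $\qq_1,\dots,\qq_m$ be distinct maximal members of $\mathcal Q$, and put $I=\bigcap_i\qq_i$. The subgroup $\{v:\Ann_{R^*}(v)\not\subseteq\qq_i\}$ has infinite index in $V(M^*)$, since the quotient by it has a subquotient isomorphic to $R^*/\qq_i$. By Neumann's covering lemma \cite{Neu} these $m$ subgroups do not cover $V(M^*)$. So $\Ann_{R^*}(v)\subseteq I$ for some $v$.

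We now work in $(M^*)^{\ext}$. There, the image $R_n/I$ of $R_n$ modulo $I$ is a definable image of $R_nv\subseteq V$. Hence
\begin{equation}\label{e:rank}
\dprk(R_n/I)\leq d\qquad\text{for all }n.
\end{equation}
Choose $\pi_i\in\bigcap_{j\neq i}\qq_j\setminus\qq_i$. The map $(b_i)\mapsto\sum_i\pi_ib_i$ embeds the product of the infinite sets $B/\qq_i$ definably in some $R_n/I$. Thus $m\leq d$. So $\mathcal Q$ has finitely many maximal members, and $\mathcal P$ is finite.

\smallskip\noindent\emph{The fields.}
Let $\qq$ be maximal in $\mathcal Q$, and let $K$ be the fraction field of $R^*/\qq$. By \eqref{e:rank} we can choose a set $D=R_n/\qq$ of maximal dp-rank. This rank is positive. For $a,c\in R^*$ with $c\notin\qq$, the map $(x,y)\mapsto ax+cy$ from $D^2$ to some $R_{n'}/\qq$ cannot be injective. So $a/c=(y'-y)/(x-x')$ for some $x,x',y,y'\in D$ with $x\neq x'$. It follows that $K$ is definable in $(M^*)^{\ext}$ and has finite dp-rank.

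The stabilizer of $\qq$ has finite index in $G(M)$, and it acts on $K$ by uniformly definable automorphisms. By Lemma \ref{l:field} it acts through a finite group. Since this holds for each of the finitely many $\qq$, the group
\[\{g\in G(M): b^g-b\in\pp\text{ for all }b\in B(M)\text{ and }\pp\in\mathcal P\}\]
has finite index in $G(M)$. It is definable in $M^{\ext}$, hence in $M$ by Fact \ref{f:ext}. So it contains $G^0(M)$, which finishes the proof.
\end{proof}

\begin{lemma}\label{l:LK}
Let $G$ be a definable group with a finite series of definable normal subgroups with abelian factors. Suppose that $G$ acts definably on a definable abelian group $V$ of finite dp-rank. Then $G$ has a definable subgroup of finite index whose derived subgroup acts nilpotently on $V$.
\end{lemma}

\begin{proof}
We work in a saturated enough model and use two reductions. First, $G$ may be replaced by a definable subgroup of finite index. Second, suppose that a normal subgroup generated by a definable set acts nilpotently. Its iterated fixed points form a finite definable $G$-invariant series of $V$, and it is enough to treat each factor. Dividing by the kernel of the action, we may then assume that this normal subgroup is trivial.

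We argue by induction on the length of the series. Let $N$ be its largest proper term, and let $B\leq N$ be given by the induction hypothesis. Intersecting the conjugates of $B$, we may assume that it is normal in $G$. By the second reduction we may assume that $B$ is abelian. By Lemma \ref{l:ring} and both reductions, we may assume that $B$ is central. The group $G/B$ has finite derived subgroup, so centralizers of elements have bounded index in it. By Fact \ref{f:BS} its center has finite index. Thus we may assume that $G$ is nilpotent of class at most $2$.

For $g\in G$, the center of $C(g)$ is now a definable abelian normal subgroup containing $g$. By Lemma \ref{l:ring}, for some $n$ the group $G$ is covered by $n$ translates of the set
\[\{h\in G:([g,h]-1)^n=0\}.\]
By compactness one $n$ works for all $g$. By Lemma \ref{l:NH}, the central elements $z$ with $(z-1)^n=0$ generate a subgroup which acts nilpotently. After the second reduction, every centralizer $C(g)$ therefore has index at most $n$. So the center of $G$ has finite index, and it is the required subgroup.
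\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(3)]
We show that $G$ is a Mal'cev group. Let $S$ be a solvable subgroup of $G(M)$, for any model $M$. By Lemma \ref{l:ext}, in some enlargement $S$ lies in a definable subgroup $E$ of $G$ with a finite series of definable normal subgroups with abelian factors. These factors have finite dp-rank, by Fact \ref{f:ext}. By Lemma \ref{l:LK}, $E$ has a subgroup $E_1$ of finite index such that $E_1'$ acts nilpotently on each factor. Then $E_1'$ is nilpotent, and $S\cap E_1$ has finite index in $S$. Part (2) now applies.
\end{proof}

\begin{remark}
Proposition \ref{p:reduce} holds in every dependent theory. By induction on the derived length, it reduces the conjecture for dependent groups to one question: is a solvable $t$-thick subgroup always contained in a definable solvable subgroup normalized by $t$? We have answered this only in the cases above. Not every dependent group is a Mal'cev group, since free solvable groups embed in the $\omega$-stable divisible rigid groups \cite{MR}. Also, in parts (2) and (3) of Theorem \ref{t:main} the proof gives no bound on the derived length of the envelope in terms of that of $H$ alone.
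\end{remark}

\begin{thebibliography}{99}

\bibitem{BS} J. T. Baldwin and J. Saxl, Logical stability in group theory, \emph{J. Austral. Math. Soc. Ser. A} 21 (1976).

\bibitem{BiS} R. Bieri and R. Strebel, Valuations and finitely presented metabelian groups, \emph{Proc. London Math. Soc.} 41 (1980).

\bibitem{CKS} A. Chernikov, I. Kaplan and P. Simon, Groups and fields with NTP$_2$, \emph{Proc. Amer. Math. Soc.} 143 (2015).

\bibitem{CPS} A. Chernikov, A. Pillay and P. Simon, External definability and groups in NIP theories, \emph{J. London Math. Soc.} 90 (2014).

\bibitem{dAl} R. de Aldama, Definable nilpotent and soluble envelopes in groups without the independence property, \emph{Math. Log. Q.} 59 (2013).

\bibitem{dEDT} C. d'Elb\'ee, Y. Davoust and J. Tindzogho Ntsiri, A Dubnov--Ivanov--Nagata--Higman theorem for NIP nilrings, arXiv:2610.03845.

\bibitem{dEH} C. d'Elb\'ee and Y. Halevi, Dp-minimal integral domains, \emph{Israel J. Math.} 246 (2021).

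\bibitem{Ha} P. Hall, Some sufficient conditions for a group to be nilpotent, \emph{Illinois J. Math.} 2 (1958).

\bibitem{HO} N. Hempel and A. Onshuus, Groups in NTP$_2$, \emph{Israel J. Math.} 217 (2017); arXiv:1510.01049.

\bibitem{HP} N. Hempel and D. Palac\'in, Division rings with ranks, \emph{Proc. Amer. Math. Soc.} 146 (2018).

\bibitem{Jo} W. Johnson, Henselianity in NIP $\mathbb F_p$-algebras, \emph{Model Theory} 1 (2022).

\bibitem{KOU} I. Kaplan, A. Onshuus and A. Usvyatsov, Additivity of the dp-rank, \emph{Trans. Amer. Math. Soc.} 365 (2013).

\bibitem{KSW} I. Kaplan, T. Scanlon and F. O. Wagner, Artin--Schreier extensions in NIP and simple fields, \emph{Israel J. Math.} 185 (2011).

\bibitem{Mi2} C. Milliet, Variations sur un th\`eme de Aldama et Shelah, \emph{J. Symb. Log.} 81 (2016).

\bibitem{Mi} C. Milliet, Definable envelopes in groups having a simple theory, \emph{J. Algebra} 492 (2017).

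\bibitem{MR} A. G. Myasnikov and N. S. Romanovskii, Divisible rigid groups II: stability, saturation, and elementary submodels, \emph{Algebra and Logic} 57 (2018).

\bibitem{Ne} A. Nesin, On solvable groups of finite Morley rank, \emph{Trans. Amer. Math. Soc.} 321 (1990).

\bibitem{Neu} B. H. Neumann, Groups covered by permutable subsets, \emph{J. London Math. Soc.} 29 (1954).

\bibitem{Po} B. Poizat, \emph{Stable Groups}, American Mathematical Society, 2001.

\bibitem{Sh} S. Shelah, Dependent first order theories, continued, \emph{Israel J. Math.} 173 (2009).

\bibitem{Si} P. Simon, \emph{A Guide to NIP Theories}, Cambridge University Press, 2015.

\bibitem{Wa} F. O. Wagner, dp-minimal groups, arXiv:2403.12111.

\bibitem{Wi} G. A. Willis, The structure of totally disconnected, locally compact groups, \emph{Math. Ann.} 300 (1994).

\bibitem{Wi2} G. A. Willis, Tidy subgroups for commuting automorphisms of totally disconnected groups: an analogue of simultaneous triangularisation of matrices, \emph{New York J. Math.} 10 (2004).

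\end{thebibliography}

\end{document}
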